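\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Six doubled planes: elementary counterexamples to the\\ conjectures of Las Vergnas and Cordovil--Las Vergnas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, checkable by hand, of the theorem of Gu and Knauer that there is a simple rank-$7$ oriented matroid on $24$ elements without a simplicial tope, together with their bounds in all higher ranks. Their proof takes as input an oriented matroid from Hall's thesis. Ours starts from six explicit planes in $\mathbb R^3$, and its only calculation is to intersect these planes with three types of lines. We also shorten the proof of their theorem on disconnected mutation graphs.
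\end{abstract}

\section{Introduction}

Oriented matroids, due to Bland--Las Vergnas~\cite{BL78} and Folkman--Lawrence~\cite{FL78}, axiomatize the sign patterns of real hyperplane arrangements. By the Topological Representation Theorem they correspond to arrangements of pseudospheres; see the monograph~\cite{BLSWZ99}. Shannon~\cite{Sha79} proved that every essential arrangement of great spheres has a simplicial region, and it was long expected that straightness plays no role in this.

\begin{conjecture}[Las Vergnas~\cite{Las80}]\label{conj:LV}
No simple oriented matroid is without a simplicial tope.
\end{conjecture}

Gu and Knauer~\cite{GK26} recently refuted this in a quantitative form. Let $\delta(r)$ be the largest $d$ for which some simple rank-$r$ oriented matroid has at least $d$ facets at each of its topes. Conjecture~\ref{conj:LV} predicts $\delta(r)=r$.

\begin{restatable}[Gu--Knauer]{theorem}{mainSimplex}\label{thm:simplex}
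If $r\geq7$, then
\[
 r+\left\lfloor\frac{r-1}{3}\right\rfloor-1\ \leq\ \delta(r)\ \leq\ 2r-3 .
\]
Moreover, some simple oriented matroid of rank $7$ on $24$ elements has no simplicial tope.
\end{restatable}

A simplicial tope of a uniform oriented matroid can be flipped, which reverses the sign of a single basis. These flips are the edges of the \emph{mutation graph} $\overline\G^{n,r}$, whose vertices are the uniform rank-$r$ oriented matroids on $\{1,\dots,n\}$. As in~\cite{KM23}, we write $\G^{n,r}$ for its quotient by reorientation and $\underline\G^{n,r}$ for its quotient by reorientation and relabeling. Roudneff and Sturmfels~\cite{RS88} showed that the realizable vertices lie in one component, and they recorded the following.

\begin{conjecture}[Cordovil--Las Vergnas, see~\cite{RS88}]
All the graphs $\overline\G^{n,r}$ are connected.
\end{conjecture}

This too is refuted in~\cite{GK26}. Below, $c(G)$ denotes the number of components of $G$.

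\begin{restatable}[Gu--Knauer]{theorem}{mainMutation}\label{thm:mutation}
If $r\geq7$ and $n\geq r+17$, then none of $\underline\G^{n,r}$, $\G^{n,r}$, $\overline\G^{n,r}$ is connected. If $r\geq10$ is fixed and $n\to\infty$, then
\[
 2^{\Omega(n^{r-8})}\leq c(\underline\G^{n,r})\leq c(\G^{n,r})\leq c(\overline\G^{n,r})\leq 2^{O(n^{r-1})}.
\]
\end{restatable}

Both theorems rest on the existence of a \emph{mutation-free} element, that is, a pseudosphere bounding no simplicial tope. Rank-$4$ examples were found by Richter-Gebert~\cite{Ric93}, by Bokowski and Rohlfs~\cite{BR01}, and, on only $13$ elements, by Hall~\cite{Hal04}. Gu and Knauer glue copies of Hall's example along this element. All the nonrealizability in their proof is contained in that example, which they quote without describing it.

Our main contribution is to remove this dependence by a short direct construction, given in Section~\ref{sec:free}. We take the six planes $x_{i+1}+1=\pm2x_{i+2}$ and double each of them by turning it slightly about a distant line. In the resulting real arrangement, any simplicial region at infinity has its apex on one of twelve long thin tetrahedra. Flipping these tetrahedra removes all such regions and creates no new one.

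The remaining steps follow the strategy of~\cite{GK26} with fewer tools. The gluing is the parallel connection of Hochst\"attler and Nickel~\cite{HN11}, but we check what is needed directly from the covector axioms, without describing its circuits or bases. For Theorem~\ref{thm:mutation} we use the weak-map lemma and the direct sums of~\cite{GK26}. Allowing loops in the lemma lets one argument cover all $n$ and $r$ and all three graphs. This dispenses with the induction by extensions and liftings, with Shannon's theorem, and with the comparison of mutation graphs in~\cite{KM23}. The upper bound on $\delta(r)$ is due to Fukuda, Tamura and Tokuyama~\cite{FTT93}, and we include a proof. Apart from textbook facts, we use only the result of Roudneff and Sturmfels mentioned above.

Doubling elements and flipping simplices are standard devices, see~\cite[Chapter~7]{BLSWZ99} and~\cite{Ric93}. Our flips change which of two lines passes over the other, an idea familiar from nonrealizable weaving patterns~\cite{PPW93}. The existence statement in Proposition~\ref{prop:free} is Hall's. We have not compared our oriented matroid with his, and the two may be isomorphic.

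\section{Oriented matroid preliminaries}\label{sec:prelim}

Everything in this section can be found in~\cite{BLSWZ99}. For sign vectors $X,Y\in\{0,+,-\}^E$, the composition $X\circ Y$ equals $X$ where $X$ is nonzero and $Y$ elsewhere, and $S(X,Y)$ is the set where they have opposite nonzero signs. A set $\cL$ of sign vectors is the set of \emph{covectors} of an oriented matroid if it contains $0$, is closed under negation and composition, and satisfies \emph{elimination}: for $X,Y\in\cL$ and $e\in S(X,Y)$, some $Z\in\cL$ vanishes at $e$ and equals $X\circ Y$ outside $S(X,Y)$.

Order the covectors componentwise by $0<+$ and $0<-$. All maximal chains have the same length, the \emph{rank} $r$. Maximal covectors are \emph{topes}, and the covectors covered by a tope are its \emph{facets}. The zero-set of a facet is a flat of rank one, whose elements \emph{support} the facet. Every tope has at least $r$ facets, and it is \emph{simplicial} if it has exactly $r$. \emph{Simple} means without loops or parallel elements. Deleting an element restricts all covectors, and it preserves the rank unless the element is a coloop. In a direct sum the topes are the pairs of topes, and both ranks and numbers of facets add.

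Let $\chi$ be the chirotope, which is defined up to a global sign. For an ordered basis $B$ and $e\notin B$, the \emph{fundamental circuit} $C(B,e)$ is supported in $B\cup\{e\}$ and satisfies
\begin{equation}\label{eq:circuit}
 C(B,e)(e)=+,\qquad C(B,e)(b)=-\chi(B)\,\chi(B_{b\to e})\quad(b\in B),
\end{equation}
where $B_{b\to e}$ has $e$ in place of $b$. Circuits are \emph{orthogonal} to covectors: if the componentwise product has a negative entry, then it has a positive one.

For an $r$-subset $B$ of a uniform oriented matroid the following are equivalent~\cite[Section~7.3]{BLSWZ99}:
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em,itemsep=0pt]
\item reversing the sign of the basis $B$ alone (\emph{flipping} $B$) gives a chirotope;
\item $B$ is the set of elements supporting the facets of some simplicial tope;
\item after a suitable reorientation, every $C(B,e)$ is negative on all of $B$.
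\end{enumerate}
Such a set $B$ is a \emph{mutation}. By (M3) and~\eqref{eq:circuit}, two mutations with at most $r-2$ common elements are \emph{independent}: each remains a mutation when the other is flipped.

\section{An oriented matroid with a mutation-free element}\label{sec:free}

We view a uniform rank-$4$ oriented matroid with a distinguished element $g$ as an arrangement of pseudoplanes in $\mathbb R^3$, with $g$ at infinity. Two pseudoplanes meet in a \emph{line} and three in a \emph{vertex}. Call a vertex \emph{inner} if it lies between two other vertices on at least one of its three lines. A simplicial tope with a facet on $g$ is, up to sign, a cone with one vertex and three unbounded edges, and that vertex is not inner. So \emph{$g$ is mutation-free if all vertices are inner.}

The order of the vertices $p\cap q\cap x$ and $p\cap q\cap y$ on the line $p\cap q$ is given by the sign $\chi(p,q,x,y)\chi(p,q,x,g)\chi(p,q,y,g)$. Hence flipping a bounded tetrahedral cell exchanges the two ends of each of its six edges, and changes no other order.

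\begin{proposition}\label{prop:free}
There is a uniform rank-$4$ oriented matroid $\cH$ on $13$ elements with a mutation-free element $g$.
\end{proposition}

\begin{proof}
\emph{Six planes.} Let $N$ be large. For $i\in\mathbb Z/3$ and $s=\pm1$ define a \emph{base plane} and a line in it by
\[
 P_i^s=\{x\in\mathbb R^3: x_{i+1}+1=2s\,x_{i+2}\},\qquad
 \ell_i^s=P_i^s\cap\{x_i=sN\}.
\]
We also write $\ell_P$ for the line in the base plane $P$. We write $P\to Q$ for the twelve pairs of the form $P=P_i^s$, $Q=P_{i+1}^t$. Everything is invariant under $i\mapsto i+1$, so there are three types of lines to examine.

\begin{enumerate}[label=(\alph*),leftmargin=2.5em]
\item The line $P_1^s\cap P_2^t$ is $u\mapsto(su,\ 4tu-2s-1,\ 2stu-1)$. It meets $\ell_2^t$ at $u=N/4+O(1)$ and $\ell_1^s$ at $u=N$. When $t=s$, it meets the other base planes at these values of $u$:
\[
\begin{array}{c|cccc}
 & P_2^{-s} & P_1^{-s} & P_3^{+} & P_3^{-}\\ \hline
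 s=+1 & 0 & 1/2 & 1 & 5/9\\
 s=-1 & 0 & 1/2 & 1/7 & 1/3
\end{array}
\]
\item The line $P_1^+\cap P_1^-$ is $u\mapsto(u,-1,0)$. It meets $\ell_1^{\pm}$ at $u=\pm N$.
\item The line $\ell_1^s$ is $u\mapsto(sN,\ 2su-1,\ u)$. It meets $P_1^{-s}$ at $u=0$, $P_3^t$ at $u=tN/4+O(1)$, and $P_2^t$ at $u=2stN-1$.
\end{enumerate}

Among any three base planes, two have the same superscript. The table therefore shows that any three base planes meet in a single point, which lies on no fourth. These \emph{near points} do not depend on $N$. So we can fix $N$ large enough that:
\begin{enumerate}[label=(\Alph*),leftmargin=2.5em,itemsep=0pt]
\item if $P\to Q$, then along $P\cap Q$, in the direction of increasing $u$, the four near points come first, then $\ell_Q\cap P$, and finally $\ell_P\cap Q$;
\item on $P_i^+\cap P_i^-$ the four near points lie between the points of $\ell_i^+$ and $\ell_i^-$;
\item the five base planes other than $P$ meet $\ell_P$ in distinct points, and the two outermost points lie on the two planes $Q$ with $P\to Q$.
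\end{enumerate}

\emph{Doubling.} For each base plane $P$, rotate $P$ about $\ell_P$ by a small angle $\varepsilon>0$ to obtain a plane $P'$. Thus $P\cap P'=\ell_P$. We call $P$ and $P'$ the \emph{copies} of $P$, and $\tilde P$ stands for either one. The twelve planes have two kinds of vertices. For distinct base planes $P,Q,R$, as $\varepsilon\to0$,
\begin{itemize}[itemsep=0pt]
\item the \emph{near vertex} $\tilde P\cap\tilde Q\cap\tilde R$ tends to the near point $P\cap Q\cap R$;
\item the \emph{far vertex} $P\cap P'\cap\tilde Q$ tends to $\ell_P\cap Q$.
\end{itemize}
Any four of the planes contain two triples with different limits. So for small $\varepsilon$ the twelve planes are in general position, and with the plane at infinity $g$ they form a uniform rank-$4$ oriented matroid. Each line $\tilde P\cap\tilde Q$ carries eight near and two far vertices, and each line $\ell_P$ carries five close pairs of far vertices. Vertices with different limits are ordered as in (A)--(C).

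\emph{Flipping.} Let $P\to Q$. As $\varepsilon\to0$, the tetrahedron bounded by $P,P',Q,Q'$ shrinks to the segment from $\ell_Q\cap P$ to $\ell_P\cap Q$. By (A), no base plane other than $P$ and $Q$ meets this segment. Hence for small $\varepsilon$ the tetrahedron is a cell, and $\{P,P',Q,Q'\}$ is a mutation. Any two of these twelve mutations share at most two elements, so we may flip them all. Call the result $\cH$. The flip for $P\to Q$ exchanges the two far vertices on each of the four lines $\tilde P\cap\tilde Q$, and it exchanges the members of one close pair on each of $\ell_P$ and $\ell_Q$.

\emph{All vertices of $\cH$ are inner.} There are four cases.
\begin{enumerate}[leftmargin=2.5em]
\item A near vertex on copies of both $P_i^+$ and $P_i^-$ is inner on their common line, by (B).
\item Any other near vertex involves all three indices, two of them with the same superscript. By symmetry it is $\tilde P_1^s\cap\tilde P_2^s\cap\tilde P_3^t$. By the table and (A), on the line $\tilde P_1^s\cap\tilde P_2^s$ it comes after the vertex on $P_2^{-s}$ and before the far vertices.
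\item A far vertex $P\cap P'\cap\tilde Q$ for which $P\to Q$ fails is inner on $\ell_P$, by (C).
\item A far vertex $P\cap P'\cap\tilde Q$ with $P\to Q$ was the last of the ten vertices on $P\cap\tilde Q$ before the flips, by (A). In $\cH$ it is the second last.\qedhere
\end{enumerate}
\end{proof}

\section{Counterexample to the Las Vergnas simplex conjecture}\label{sec:simplex}

Every tope of $\cH$ has at least four facets not supported by $g$. Indeed, it has at least four facets in all, and if $g$ supports one of them, then it has at least five. Following~\cite{GK26}, we now take a product of copies of the affine arrangement $\cH$, so that these numbers add up.

\begin{lemma}\label{lem:product}
For each $k\geq1$ there is a simple oriented matroid $\M_k$ of rank $3k+1$ on $12k$ elements in which every tope has at least $4k$ facets.
\end{lemma}

\begin{proof}
Let $\cL$ be the set of tuples $X=(X_1,\dots,X_k)$ of covectors of $\cH$ with $X_1(g)=\dots=X_k(g)$. We regard them as sign vectors on $12k+1$ elements, with $g$ shared by all $k$ blocks. The set $\cL$ contains $0$ and is closed under negation and composition.

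For elimination, let $e\in S(X,Y)$, say in the first block. Eliminate $e$ between $X_1$ and $Y_1$ in $\cH$ to obtain $Z_1$. For $j>1$ we need a covector $Z_j$ that equals $X_j\circ Y_j$ outside $S(X_j,Y_j)$ and has $Z_j(g)=Z_1(g)$. If $g\notin S(X,Y)$, take $X_j\circ Y_j$. Otherwise $X_j\circ Y_j$, $Y_j\circ X_j$ and an elimination of $g$ between $X_j$ and $Y_j$ have three different signs at $g$, so one of them will do. Thus $\cL$ defines an oriented matroid $\cP$. We put $\M_k=\cP\setminus g$.

Take a maximal chain $0<W^1<W^2<W^3<W^4$ in $\cH$ with $W^1(g)\neq0$. Then $(W^1,\dots,W^1)$ is minimal among the nonzero covectors of $\cP$. Raising one block by one step at a time extends it to a maximal chain of length $1+3k$. As $g$ is not a coloop of $\cH$, it is not one of $\cP$, so $\M_k$ has rank $3k+1$.

For each $e\neq g$, the uniform oriented matroid $\cH$ has a covector with zero-set $\{e\}$. Filling the other blocks with topes of the same sign at $g$ gives a covector of $\cP$ with zero-set $\{e\}$. Hence $\M_k$ is simple.

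Finally, a tope $T$ of $\M_k$ is the restriction of a tope $(T_1,\dots,T_k)$ of $\cP$. Replacing one $T_i$ by a facet not supported by $g$ gives a covector of $\cP$, whose restriction is a facet of $T$. There are at least four choices in each block, and they all give different facets.
\end{proof}

\mainSimplex*

\begin{proof}
Write $r=3k+1+m$ with $m\in\{0,1,2\}$, and add $m$ coloops to $\M_k$. The result is simple of rank $r$, and its topes have at least $4k+m=r+k-1$ facets. This is the lower bound. The example of rank $7$ is $\M_2$, whose topes have at least $8$ facets.

For the upper bound of~\cite{FTT93}, let $\tau(\M)$ count the topes of $\M$, and let $\varphi(\M)$ count the covectors that are facets of topes. We claim that $\varphi\leq(r-1)\tau$ in every rank $r\geq2$, with strict inequality if $r\geq3$. We use induction on the number of elements, and we may assume that $\M$ is simple. In rank $2$ we have $\varphi=\tau$. If all elements are coloops, then $\varphi=r2^{r-1}$ and $\tau=2^r$, and the claim holds.

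Otherwise $r\geq3$ and some $e$ is not a coloop. Inserting the pseudosphere $e$ into $\M\setminus e$ bisects $\tau(\M/e)$ topes, creating one new facet in each. It also bisects at most $\varphi(\M/e)$ old facets. Therefore
\begin{align*}
 \varphi(\M)&\leq\varphi(\M\setminus e)+\tau(\M/e)+\varphi(\M/e)\\
 &<(r-1)\bigl(\tau(\M\setminus e)+\tau(\M/e)\bigr)=(r-1)\,\tau(\M).
\end{align*}
Each facet belongs to two topes. So the average number of facets of a tope is less than $2r-2$, and some tope has at most $2r-3$.
\end{proof}

\section{Counterexamples to the Cordovil--Las Vergnas conjecture}\label{sec:mutation}

Let $\U$ and $\M$ have the same rank and ground set, with $\U$ uniform. Write $\U\rightsquigarrow\M$ if their chirotopes can be chosen to agree on all bases of $\M$. We use three known facts.
\begin{enumerate}[label=(\roman*),leftmargin=2.5em,itemsep=0pt]
\item For every $\M$ there is a uniform $\U\rightsquigarrow\M$ \cite[Corollary~7.7.9]{BLSWZ99}. (Loops can be deleted first and reinserted in general position.)
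\item The realizable vertices of $\overline\G^{n,r}$ lie in a single component~\cite{RS88}. (A generic path of $r\times n$ matrices changes the sign of one maximal minor at a time.)
\item For fixed $s\geq3$ there are $2^{\Theta(m^{s-1})}$ uniform rank-$s$ oriented matroids on $m$ labeled elements \cite[Corollary~7.4.3]{BLSWZ99}.
\end{enumerate}
The next lemma is \cite[Lemma~4.1]{GK26} without the assumption that $\M$ is simple.

\begin{lemma}\label{lem:weak}
If $\U\rightsquigarrow\M$ and some basis $B$ of $\M$ is a mutation of $\U$, then $\M$ has a simplicial tope.
\end{lemma}

\begin{proof}
Reorient both so that $B$ satisfies (M3) in $\U$. By~\eqref{eq:circuit}, each circuit $C(B,e)$ of $\M$ is nonpositive on $B$, and it has a negative entry there unless $e$ is a loop. By orthogonality, a covector of $\M$ that is positive on $B$ is positive on every nonloop. Since $B$ is a basis, such a covector $T$ exists, and it is a tope. Every facet of $T$ must then vanish at some $b\in B$. Its zero-set is the closure of $b$, so $b$ determines it. Thus $T$ has at most $|B|$ facets.
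\end{proof}

\mainMutation*

\begin{proof}
Since $n-24\geq r-7\geq0$, there is a uniform oriented matroid $\V$ of rank $r-7$ on $n-24$ elements; for $r=7$ it consists of loops. Every tope of $\M=\M_2\oplus\V$ has at least $8+(r-7)>r$ facets. Choose $\U\rightsquigarrow\M$ by (i), and let $K_\V$ be the component of $\U$ in $\overline\G^{n,r}$. By Lemma~\ref{lem:weak}, no flip of $\U$ changes a basis of $\M$, so the neighbors of $\U$ also map to $\M$. By induction along paths, every $\U'\in K_\V$ satisfies $\U'\rightsquigarrow\M$ and has no basis of $\M$ as a mutation.

Let $K$ be the component in (ii), and let $B$ be a basis of $\M$. Take an $r\times n$ matrix whose columns in $B$ form the identity and whose other entries are positive and generic. It defines a vertex of $K$ that has $B$ as a mutation, by (M3). Hence $K\neq K_\V$.

The group of reorientations and relabelings acts on $\overline\G^{n,r}$, and the components of $\underline\G^{n,r}$ correspond to the orbits of components. The group preserves realizability, so it fixes $K$. Thus $K$ and $K_\V$ lie in different orbits, and
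\[
 2\leq c(\underline\G^{n,r})\leq c(\G^{n,r})\leq c(\overline\G^{n,r}).
\]

Now fix $r\geq10$ and let $\V$ vary. All the sums $\M_2\oplus\V$ have the same bases, so any vertex of $K_\V$ determines $\M_2\oplus\V$, and hence $\V$. By (iii) we obtain $2^{\Omega(n^{r-8})}$ distinct components $K_\V$. An orbit contains at most $2^nn!=2^{o(n^{r-8})}$ of them, which gives the lower bound. The upper bound follows because $\overline\G^{n,r}$ has only $2^{O(n^{r-1})}$ vertices, again by (iii).
\end{proof}

\subsection*{Use of AI-assisted tools}
The arguments and the text were produced by an AI model. No step relies on a computer calculation.

\begingroup
\small
\begin{thebibliography}{BLSWZ99}

\bibitem[BL78]{BL78}
R.~G. Bland and M.~Las Vergnas.
Orientability of matroids.
\emph{J. Combin. Theory Ser. B} 24 (1978), 94--123.

\bibitem[BLSWZ99]{BLSWZ99}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
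\emph{Oriented Matroids}. Second edition, Cambridge University Press, 1999.

\bibitem[BR01]{BR01}
J.~Bokowski and H.~Rohlfs.
On a mutation problem for oriented matroids.
\emph{European J. Combin.} 22 (2001), 617--626.

\bibitem[FL78]{FL78}
J.~Folkman and J.~Lawrence.
Oriented matroids.
\emph{J. Combin. Theory Ser. B} 25 (1978), 199--236.

\bibitem[FTT93]{FTT93}
K.~Fukuda, A.~Tamura, and T.~Tokuyama.
A theorem on the average number of subfaces in arrangements and oriented matroids.
\emph{Geom. Dedicata} 47 (1993), 129--142.

\bibitem[GK26]{GK26}
Q.~Gu and K.~Knauer.
Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail.
arXiv:2609.15850, 2026.

\bibitem[Hal04]{Hal04}
H.~T. Hall.
\emph{Counterexamples in Discrete Geometry}.
PhD thesis, University of California, Berkeley, 2004.

\bibitem[HN11]{HN11}
W.~Hochst\"attler and R.~Nickel.
Joins of oriented matroids.
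\emph{European J. Combin.} 32 (2011), 841--852.

\bibitem[KM23]{KM23}
K.~Knauer and T.~Marc.
Corners and simpliciality in oriented matroids and partial cubes.
\emph{European J. Combin.} 112 (2023), 103714.

\bibitem[Las80]{Las80}
M.~Las Vergnas.
Convexity in oriented matroids.
\emph{J. Combin. Theory Ser. B} 29 (1980), 231--243.

\bibitem[PPW93]{PPW93}
J.~Pach, R.~Pollack, and E.~Welzl.
Weaving patterns of lines and line segments in space.
\emph{Algorithmica} 9 (1993), 561--571.

\bibitem[Ric93]{Ric93}
J.~Richter-Gebert.
Oriented matroids with few mutations.
\emph{Discrete Comput. Geom.} 10 (1993), 251--269.

\bibitem[RS88]{RS88}
J.-P. Roudneff and B.~Sturmfels.
Simplicial cells in arrangements and mutations of oriented matroids.
\emph{Geom. Dedicata} 27 (1988), 153--170.

\bibitem[Sha79]{Sha79}
R.~W. Shannon.
Simplicial cells in arrangements of hyperplanes.
\emph{Geom. Dedicata} 8 (1979), 179--187.

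\end{thebibliography}
\endgroup

\end{document}
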